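\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\dcup}{\mathbin{\dot{\cup}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{Decomposing Sets of Inversions with One Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A05; Secondary 05C15, 05C75}
\keywords{Inversion sets, Permutation graphs, Modular decomposition, Transitive colourings}

\begin{abstract}
Katth\"an described all partitions of the inversion set of a permutation into two inversion sets, in terms of the modules of its inversion graph.
We give a short, self-contained proof of his theorem.
Gallai's classification of edge classes, on which the original proof rests, is replaced by one explicit cut that is checked on four points.
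The argument also applies to partitions into any number of parts.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
The \emph{inversion set} of a permutation $\pi\in S_n$ is
\[ T(\pi):=\bigl\{\,\{i,j\}\bigm| 1\le i<j\le n,\ \pi(i)>\pi(j)\,\bigr\}. \]
This note concerns the following question.
\begin{problem}\label{problem}
For which partitions $T(\pi)=T_1\dcup T_2$ are $T_1$ and $T_2$ again inversion sets of permutations in $S_n$?
\end{problem}
Katth\"an \cite{katthaen} was led to it by the quadratic relations of the Babington-Smith model in algebraic statistics.
His main theorem \cite[Theorem 3.3]{katthaen} answers it through the modular decomposition of the inversion graph of $\pi$.
The proof has two substantial ingredients.
One is Gallai's classification of the edge classes of a graph \cite{gallai}, which is quoted.
The other is the fact that strong modules of an inversion graph are intervals, which is proved in an appendix.

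Dewji, Dimitrov, McCabe, Roth, Wehlau and Wilson \cite{dewji} independently described the partitions of the set of all pairs into inversion sets, using restriction maps and simple permutations.
Their description was extended to all root systems in \cite{dimitrov}, by means of quotient root systems and a partial addition on the analogues of edge classes.
Recently, Brignall, Mandrick and Vatter \cite{bmv} gave a short proof that all edges of a prime graph lie in one edge class, and this can be inserted into Katth\"an's argument.
They use a characterization of primality by chains, together with two lemmas that follow an edge class along a chain.

Our proof needs no edge classes, chains or structure theory of simple permutations, and no induction on $n$.
We regard $T_1$, $T_2$ and the non-inversions as three colours on an equal footing.
Within a module, we compare all vertices with the first one, and cut where the colour changes for the last time.
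Only two colours cross this cut (Lemma~\ref{lem:cut}), so the third is disconnected.
Its components are modules, and this settles the prime case, which is the hard part of the theorem.

Several of the ideas have earlier sources.
The colourings that occur are the transitive colourings of Berenstein, Greenstein and Li \cite{bgl}, studied further in \cite{adin}.
They have no triangle with three colours.
For colourings without such triangles, the conclusions of Lemmas~\ref{lem:comp} and~\ref{lem:cut} go back to Gallai \cite{gallai}.
Gy\'arf\'as and Simonyi \cite{gs} find the disconnected colour by induction on the number of vertices, and we borrow from them the step of passing to its components.
For transitive colourings with the maximal number of colours, a cut crossed by a single colour appears in \cite{adin}.
Our contribution is the explicit cut for an arbitrary transitive colouring and the direct route from there to Katth\"an's theorem, including a one-paragraph proof that strong modules are intervals.
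The easier implication of the theorem is checked on triples, as in \cite{katthaen}.

Section~\ref{sec:prelim} contains the facts on modules and inversion sets that we need.
We prove all of them, so that no step depends on a citation.
In Section~\ref{sec:main} we construct the cut and answer Problem~\ref{problem} in Theorem~\ref{thm:main}.
Section~\ref{sec:further} treats more than two parts.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
We put $[n]=\{1,\dots,n\}$ and abbreviate a pair $\{i,j\}$ to $ij$.
For disjoint $A,B\subseteq[n]$, the set of all pairs $ab$ with $a\in A$, $b\in B$ is written $AB$, or $vB$ if $A=\{v\}$.
By $A<B$ we mean that all elements of $A$ precede all elements of $B$.
A \emph{colouring} of $[n]$ is a function on the pairs in $[n]$.

Throughout, $\pi\in S_n$ is fixed, and $G$ is its \emph{inversion graph}, with vertex set $[n]$ and edge set $T(\pi)$.
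The subgraph induced on $M$ is $G_M$, and its complement is $\overline{G}_M$.
The colouring $g$ takes the value $1$ on the edges of $G$ and $0$ on all other pairs.

\subsection{Modular decomposition of graphs}
This subsection is standard and goes back to \cite{gallai}.
Two sets \emph{overlap} if they meet and neither contains the other.
\begin{definition}
A nonempty set $M\subseteq[n]$ is a \emph{module} if $g$ is constant on $vM$ for each $v\notin M$.
A module is \emph{strong} if it overlaps no module.
A module $M$ with $|M|\ge2$ is \emph{parallel} if $G_M$ is disconnected, \emph{serial} if $\overline{G}_M$ is disconnected, and \emph{prime} otherwise.
\end{definition}
The singletons and $[n]$ are strong, and two strong modules are nested or disjoint.
So every nonempty set lies in a smallest strong module.
Also, a strong module $M$ with $|M|\ge2$ is partitioned by the maximal strong modules properly contained in it, its \emph{maximal strong submodules} (m.s.s.).
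A pair or edge is \emph{external} to $M$ if it joins two different m.s.s.\ of $M$.

We say that a module $H$ \emph{splits} into nonempty sets $A,B$ if $H=A\dcup B$ and $g$ is constant on $AB$.
The definitions give at once:
\begin{enumerate}
\item[(M1)] If $H$ is a module, $\emptyset\ne A\subseteq H$, and $g$ is constant on $vA$ for each $v\in H\setminus A$, then $A$ is a module.
\item[(M2)] If $H$ splits into $A,B$, then every strong module $N\subsetneq H$ lies in $A$ or in $B$.
Indeed, $A$ and $B$ are modules by (M1), so a strong module meeting both contains both.
\item[(M3)] A module that overlaps a subset of a strong module $M$ lies in $M$, since it meets $M$ and does not contain $M$.
\end{enumerate}

\begin{lemma}\label{lem:mod}
Let $M$ be a strong module with $|M|\ge2$.
\begin{enumerate}
\item If $M$ is parallel (serial), its m.s.s.\ are the components of $G_M$ (of $\overline{G}_M$).
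\item If $M$ is prime, every module $N\subsetneq M$ lies in an m.s.s.\ of $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The two cases differ only by exchanging edges and non-edges, so let $M$ be parallel, and let $C$ be a component of $G_M$.
As $M$ splits into $C$ and $M\setminus C$, the set $C$ is a module, and by (M2) it contains every m.s.s.\ that it meets.
It remains to see that $C$ is strong.
If a module $P$ overlaps $C$, there is an edge from $C\cap P$ to some $y\in C\setminus P$.
Then $y$ is adjacent to all of $P$, and $P\subseteq M$ by (M3).
Hence $P\subseteq C$, a contradiction.

(2) We may take $N$ maximal among the modules properly contained in $M$, and we show that it is strong.
Suppose that a module $P$ overlaps $N$.
The union of two intersecting modules is a module, so $N\cup P=M$ by (M3) and maximality.
Fix $w\in N\setminus P$.
For $u\in N$ and $v\in M\setminus N$ we have $g(uv)=g(wv)$, and this value does not depend on $v$, because $v\in P$.
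Thus $M$ splits into $N$ and $M\setminus N$, so it is not prime.
\end{proof}

\subsection{Inversion sets and colourings}
\begin{definition}[\cite{adin,bgl}]
A colouring $c$ is \emph{transitive} if
\[ c(ik)\in\{c(ij),c(jk)\}\qquad\text{for all } i<j<k. \]
\end{definition}
The classical characterization of inversion sets takes the following form.
\begin{proposition}\label{prop:trans}
A colouring is transitive if and only if each of its colour classes is an inversion set.
\end{proposition}
\begin{proof}
Given a set $T$ of pairs, direct each pair $i<j$ from $j$ to $i$ if $ij\in T$, and from $i$ to $j$ otherwise.
Then $T$ is an inversion set exactly when this tournament is a linear order, that is, has no cyclic triangle.
This says precisely that the indicator function of $T$ is transitive.
If $c$ is transitive, so is the indicator function of each colour class.
For the converse, given $i<j<k$, use the indicator function of the class containing $ik$.
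\end{proof}
The non-edges of $G$ form the inversion set of $i\mapsto n+1-\pi(i)$, so $g$ is transitive.
The next statement is the part of the appendix of \cite{katthaen} that we need; see also \cite{bcmr} for the relation between modules and intervals.
\begin{lemma}\label{lem:interval}
Every strong module $M$ is an interval of $[n]$.
\end{lemma}
\begin{proof}
Let $a=\min M$, $b=\max M$ and $H=\{a,\dots,b\}$, and suppose that $X=H\setminus M$ is nonempty.
Put $\gamma=g(ab)$.
For $x\in X$ we have $g(ax)=g(xb)$, and this value is $\gamma$ by transitivity.
So $g=\gamma$ on $XM$.
For $v<a$, put $\delta=g(va)=g(vb)$.
The triples $v<a<x$ and $v<x<b$ give $g(vx)\in\{\delta,\gamma\}$ and $\delta\in\{g(vx),\gamma\}$, whence $g(vx)=\delta$.
The case $v>b$ is symmetric, so $H$ is a module.
Now fix $x\in X$ and let $B=\{m\in M\mid m>x\}$.
We have $g=\gamma$ on $XB$, and also on $(M\setminus B)B$, by transitivity with middle vertex $x$.
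Thus $H$ splits into $H\setminus B$ and $B$.
But $M$ meets both sets, contrary to (M2).
\end{proof}
In particular, the m.s.s.\ of a strong module can be listed as $M_1<\dots<M_p$.

\section{Main results}\label{sec:main}
\subsection{Connected colours}
Let $c$ be a transitive colouring, and let $U\subseteq[n]$ have at least two elements.
The pairs in $U$ of a given colour form a graph with vertex set $U$.
We call its components the \emph{components of the colour on $U$}, and we call the colour \emph{connected on $U$} if there is only one.

\begin{lemma}\label{lem:comp}
If $C$ is a component of a colour $\gamma$ on $U$, then $c$ is constant on $vC$ for each $v\in U\setminus C$.
\end{lemma}
\begin{proof}
Let $xy$ be a pair of colour $\gamma$ in $C$.
Neither $vx$ nor $vy$ has colour $\gamma$, and by transitivity no triangle has three colours.
So $c(vx)=c(vy)$, and such pairs $xy$ connect $C$.
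\end{proof}

\begin{lemma}\label{lem:cut}
At most two colours are connected on $U$.
\end{lemma}
\begin{proof}
Let $s=\min U$, $t=\max U$ and $\alpha=c(st)$.
If all pairs in $U$ containing $s$ have colour $\alpha$, then no other colour is connected.
Otherwise let $x\in U\setminus\{s\}$ be the largest element with $\beta:=c(sx)\neq\alpha$, so that $s<x<t$.
We cut $U$ after $x$.
It suffices to show that every pair $uv$ in $U$ with $u\le x<v$ has colour $\alpha$ or $\beta$.

The choice of $x$ gives $c(sv)=\alpha$, and then the triple $s<x<v$ gives $c(xv)=\alpha$.
This covers $u=s$ and $u=x$.
Let $s<u<x$ and assume $c(uv)\ne\alpha$.
We obtain, one after the other,
\begin{alignat*}{2}
c(su)&=\alpha &\qquad&\text{from the triple } s<u<v,\\
c(ux)&=\beta &&\text{from the triple } s<u<x,\\
c(uv)&=\beta &&\text{from the triple } u<x<v.
\end{alignat*}
So only $\alpha$ and $\beta$ cross the cut.
\end{proof}

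\subsection{Inversion decomposition}
We can now prove Katth\"an's theorem.
Empty parts are allowed; they correspond to the identity permutation.

\begin{theorem}[{\cite[Theorem 3.3]{katthaen}}]\label{thm:main}
For a partition $T(\pi)=T_1\dcup T_2$, the following are equivalent.
\begin{enumerate}
\item There are $\tau_1,\tau_2\in S_n$ with $T_1=T(\tau_1)$ and $T_2=T(\tau_2)$.
\item The external edges of each strong prime module lie all in $T_1$ or all in $T_2$.
For each strong serial module, with m.s.s.\ $M_1<\dots<M_p$, there is a $\sigma\in S_p$ such that, for all $a<b$, the set $M_aM_b$ lies in $T_1$ if $ab\in T(\sigma)$ and in $T_2$ otherwise.\footnote{The words ``in $T_2$ otherwise'' are implicit in the statement in \cite{katthaen} and are used in its proof. They are needed: consider $\pi=231$ with $T_1=\{13\}$ and $T_2=\{23\}$.}
\end{enumerate}
\end{theorem}
\begin{proof}
Let $c$ take the value $1$ on $T_1$, $2$ on $T_2$, and $0$ on the non-edges of $G$.
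The non-edges form an inversion set, so by Proposition~\ref{prop:trans} condition (1) says that $c$ is transitive.

\emph{(1) $\Rightarrow$ (2):}
Let $M$ be a strong prime module.
Colour $0$ is connected on $M$, so by Lemma~\ref{lem:cut} one of the other two colours, say $2$, is not.
Since $c$ determines $g$, the components of colour $2$ on $M$ are modules, by Lemma~\ref{lem:comp} and (M1).
By Lemma~\ref{lem:mod}(2), each of them lies in an m.s.s.\ of $M$.
Hence no external edge has colour $2$.

Let $M$ be a strong serial module.
By Lemma~\ref{lem:mod}(1), its m.s.s.\ $M_1<\dots<M_p$ are the components of colour $0$ on $M$.
Lemma~\ref{lem:comp}, applied to $M_a$ and to $M_b$, shows that $c$ is constant on $M_aM_b$, with value $1$ or $2$.
Pick $m_a\in M_a$ for each $a$.
The permutation $\sigma\in S_p$ whose values are in the same relative order as $\tau_1(m_1),\dots,\tau_1(m_p)$ has the required property.

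\emph{(2) $\Rightarrow$ (1):}
Let $i<j<k$, and let $M$ be the smallest strong module containing them, with m.s.s.\ $M_1<\dots<M_p$.
There is a transitive colouring $d$ of $[p]$ such that
\[ c=d(ab)\ \text{ on } M_aM_b\qquad\text{for all } a<b. \]
Indeed, if $M$ is serial, let $d$ be $1$ on $T(\sigma)$ and $2$ elsewhere.
Otherwise all external edges of $M$ have one colour $r$: by (2) if $M$ is prime, and because there are none if $M$ is parallel.
Thus $c=r\cdot g$ on the external pairs.
As $g$ is transitive and constant on each $M_aM_b$, we can take $d(ab)=r\cdot g(m_am_b)$ for any choice of elements $m_a\in M_a$.

Now let $i\in M_a$, $j\in M_b$ and $k\in M_e$.
Then $a\le b\le e$, and $a<e$ by the minimality of $M$.
If $a=b$, then $c(ik)=c(jk)$.
If $b=e$, then $c(ik)=c(ij)$.
If $a<b<e$, then $c(ik)\in\{c(ij),c(jk)\}$ because $d$ is transitive.
So $c$ is transitive.
\end{proof}

\section{Further results}\label{sec:further}
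Lemmas~\ref{lem:comp} and~\ref{lem:cut} allow any number of colours.
Partitions into more parts, which are reduced to the case of two parts in \cite{katthaen}, can therefore be treated directly.

\begin{proposition}
Let $T(\pi)=T_1\dcup\cdots\dcup T_l$.
All $T_r$ are inversion sets if and only if the following two conditions hold.
\begin{enumerate}
\item The external edges of each strong prime module lie in a single $T_r$.
\item For each strong serial module, with m.s.s.\ $M_1<\dots<M_p$, there are $\sigma_1,\dots,\sigma_l\in S_p$ whose inversion sets partition the pairs in $[p]$, such that $M_aM_b\subseteq T_r$ whenever $ab\in T(\sigma_r)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Give $T_r$ the colour $r$ and the non-edges the colour $0$, and follow the proof of Theorem~\ref{thm:main}.
Suppose that $T_r=T(\tau_r)$ for all $r$.
On a strong prime module at most one nonzero colour is connected, by Lemma~\ref{lem:cut}, and as before a disconnected colour occurs on no external edge.
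On a strong serial module, $\sigma_r$ is given by the relative order of $\tau_r(m_1),\dots,\tau_r(m_p)$.
In the converse, only the choice of $d$ for a serial module changes.
We put $d=r$ on $T(\sigma_r)$, which is transitive by Proposition~\ref{prop:trans}.
\end{proof}

\end{document}
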